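\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{lmodern,parskip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\li}{\mathrm{LI}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mN}{\mathcal{N}}
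\newcommand{\mP}{\mathcal{P}}
\newcommand{\mZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Clustering of KMS states under extensive perturbations:\\ a boundary law and the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an exponentially clustering KMS state of a $D$-dimensional fermionic lattice system and an extensive perturbation that satisfies exponential local indistinguishability. Becker proved that the perturbed correlations decay as a stretched exponential with exponent $1/((D+1)(D+2))$, leaving open whether they decay exponentially. Under a weaker clustering hypothesis we obtain the exponent $1/D^2$ for arbitrary supports and, for $D\geq2$, the exponent $1/(D(D-1))$ for connected supports. If the unperturbed interaction is few-body, for instance of finite range, these become $1/D$ and $1/(D-1)$. We show that $1/(D-1)$ is optimal for every $D\geq3$. We also show that for $D\geq4$ exponential decay is false under Becker's original hypotheses, even for arbitrarily weak perturbations. The upper bounds follow from a boundary law for covariances. The examples are folded $\Z_2$ gauge theories.
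\end{abstract}

\section{Introduction}

We ask how much of the spatial decay of correlations in a thermal state survives an extensive perturbation of the Hamiltonian. We improve the known rate in every dimension, identify the optimal exponent for finite-range reference Hamiltonians, and show that exponential decay can be lost.

The setting is that of Becker \cite{B26}. Let $H$ and $V$ be exponentially decaying interactions on a lattice of dimension $D$, and let $\omega$ be a KMS state for $H$ whose correlations decay exponentially. Switching on $V$ in a finite region $M$ gives a state $\omega_{V_M}$. Local indistinguishability (LI) asks that the expectation of an observable in $\omega_{V_M}$ change by an exponentially small amount when $M$ is enlarged far from its support. It selects a KMS state $\omega_V$ for $H+V$, without any uniqueness assumption. The main result of \cite{B26}, Theorem~4.14, is the bound
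\begin{equation}\label{eq:form}
 |\omega_V(AB)-\omega_V(A)\omega_V(B)|\leq C\e^{C(|X|+|Y|)}\norm A\norm B\exp\bigl(-\kappa\, d(X,Y)^{\vartheta}\bigr)
\end{equation}
for observables supported in $X$ and $Y$, one of them even, with $\vartheta=1/((D+1)(D+2))$. Remark~4.15 there gives a slightly larger exponent for fixed observables. For a tracial reference state one can take $\vartheta=1$, see \cite[Theorem~31]{CMTW25} and \cite[Theorem~4.13]{B26}. Whether this is so in general is left open in \cite{B26}.

Our main result, Theorem~\ref{thm:main}, gives the following exponents. For $D=1$ all new entries are to be read as $1$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|cc}
 & arbitrary supports & fixed observables\\\hline
\cite{B26} & $1/((D+1)(D+2))$ & $1/(D(D+2))$\\
this paper, general $H$ & $1/D^2$ & $1/(D(D-1))$\\
this paper, few-body $H$ & $1/D$ & $1/(D-1)$
\end{tabular}
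\end{center}
The new exponents in the last column hold uniformly for all connected supports. The few-body class contains all finite-range interactions and all exponentially decaying interactions with a bounded number of sites per term. No such restriction is placed on $V$. In particular, clustering remains exponential for $D=1$, and for few-body $H$ and fixed observables also for $D=2$. Our clustering hypothesis on $\omega$ is weaker than that of \cite{B26}: its prefactor may be exponential in the size of both supports, rather than of only one.

Theorem~\ref{thm:opt} shows that a loss is unavoidable in higher dimensions. For every $D\geq3$ there is an example with finite-range $H$ in which single-site correlations at certain distances $r\to\infty$ are at least $\exp(-C(r\log r)^{1/(D-1)})$. So $1/(D-1)$ is the optimal exponent. For $D\geq4$ a second example satisfies the original hypotheses of \cite{B26} and has correlations at least $\exp(-Cr^{1/(D-2)})$. This answers the question about exponential decay in the negative.

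The exponent $1/(D-1)$ has a simple origin. By LI, we may switch off $V$ beyond distance $R$ from the observables at a cost $\e^{-\mu R}$. The remaining perturbation has norm of order $R^D$, but it acts on the rest of the system only through a surface of size $R^{D-1}$. Theorem~\ref{thm:boundary} makes this precise. For few-body $H$ it bounds the remaining covariance by $\exp(CR^{D-1}-\kappa r)$, which allows $R^{D-1}$ to be proportional to $r$. Its proof exchanges the two perturbed regions with auxiliary copies, so that only the boundary terms have to be treated as a perturbation. For general $H$ we then use Quantum Belief Propagation (QBP) \cite{H07,K12,EO19} in the form given in \cite{B26}. For few-body $H$ we instead show that equal-time clustering implies clustering of all imaginary-time-ordered correlation functions. In the examples, a gauge theory carries one bit over distance $r$ in Wilson loops that are too long for the clustering hypothesis to constrain them. Folding puts each loop into a ball of radius $R\ll r$, where a term of $V$ reads it.

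Several ingredients have predecessors. The reduction by LI to two neighborhoods, and the localization of QBP generators inside the Dyson series, are taken from \cite{B26,CMTW25}. Cutting the boundary terms is the idea behind the thermal area law \cite{WVHC08}. It was used by T.~H.~Yang \cite{Y26} to bound conditional mutual information with a prefactor exponential in the boundary, and Nishikawa and Kuwahara \cite{NK26} obtained a linear prefactor by a subharmonicity argument. Those results concern conditional independence and do not bound covariances. B.~Yang \cite{Y19} deduced decay of the Duhamel two-point function from equal-time clustering with a prefactor linear in the support. Analytic continuation of convergent expansions is used, for example, in \cite{HMS20,WA23}. The gauge theory is Wegner's \cite{W71}. Our proof of its clustering is a swapping argument like that of Adhikari and Cao \cite{AC22}, see also \cite{F21}, and the corrected Wilson loops are modeled on the observables of topological memories \cite{DKLP02,AHHH10}.

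Section~\ref{sec:setup} fixes notation and recalls the facts on KMS states that we need. Section~\ref{sec:results} states the results and the cases that remain open. The upper bounds are proved in Section~\ref{sec:upper} and the examples are constructed in Section~\ref{sec:lower}. Three technical lemmas are deferred to the appendix.

\section{Mathematical setup}\label{sec:setup}

\subsection{Fermionic lattice systems and interactions}

Let $\Gamma$ be a countably infinite connected graph with distance $d$. We assume that it is surface-regular of dimension $D$: spheres of radius $r$ contain at most $C_{\rm sur}(1+r)^{D-1}$ points. We write $B_r(x)$ for closed balls, $X_r=\{y:d(y,X)\leq r\}$, and $\partial X=\{x\in X:d(x,\Gamma\setminus X)=1\}$.

Let $\mA$ be the CAR algebra with $n$ modes $a_{x,i}$ at each site. Let $\mA_X$ be the subalgebra of the region $X$, $\mA_X^+$ its even part, and $\E_X$ the trace-preserving conditional expectation onto $\mA_X$ \cite{AM03}. An interaction $\Phi$ assigns a self-adjoint $\Phi(Z)\in\mA_Z^+$ to every finite $Z\subset\Gamma$. We put $\Phi_M=\sum_{Z\subseteq M}\Phi(Z)$. For $c>0$, the space $\mP_c$ consists of the interactions with
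\[
 \norm\Phi_c=\sup_{x}\sum_{Z\ni x}\e^{c\diam Z}\norm{\Phi(Z)}<\infty .
\]

\begin{definition}
An interaction $H\in\mP_c$ is \emph{few-body} if, for some $\lambda>0$,
\[
 \sup_x\sum_{Z\ni x}\e^{c\diam Z+\lambda|Z|}\norm{H(Z)}<\infty .
\]
\end{definition}

For a state $\phi$ we write $\Cov_\phi(A,B)=\phi(AB)-\phi(A)\phi(B)$. The constants $C,\kappa>0$ may change from line to line. They depend only on the lattice, $n$, the temperature, and the norms and constants in the hypotheses, and never on supports or observables.

\subsection{KMS states and bounded perturbations}

We fix $\beta>0$. Negative $\beta$ reduces to this case by changing the signs of the interactions, and at $\beta=0$ perturbations do not change the state. Let $\phi$ be a $(\tau,\beta)$-KMS state. For bounded self-adjoint $P$, let $\tau^P$ be the perturbed dynamics and $\phi_P$ the Araki-perturbed state. We use the following known facts.

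\begin{enumerate}
\item[(K1)] The function $\phi(A_0\tau_{t_1}(A_1)\cdots\tau_{t_m}(A_m))$ has a unique bounded continuous extension to the tube $0\leq\operatorname{Im}t_1\leq\dots\leq\operatorname{Im}t_m\leq\beta$ that is analytic in the interior. The extension, which we denote by the same expression, is bounded by $\prod_j\norm{A_j}$ \cite{A68,A73}.

\item[(K2)] We have $(\phi_P)_Q=\phi_{P+Q}$ and $\phi_P(A)=\mN_P(A)/\mN_P(1)$, where
\[
 \mN_P(A)=\sum_{m\geq0}(-1)^m\int_{0\leq s_1\leq\dots\leq s_m\leq\beta}\phi\bigl(A\,\tau_{\ii s_1}(P)\cdots\tau_{\ii s_m}(P)\bigr)\,\dd s
\]
and $\mN_P(1)\geq\e^{-\beta\norm P}$. See \cite{A73} and \cite[Section~5.4.1]{BR2}.

\item[(K3)] We have $\norm{\phi_P-\phi}\leq\beta\norm P$ \cite[Corollary~3.4]{B26}.

\item[(K4)] By QBP \cite[Theorem~3.1]{B26}, $\phi_P(A)=\phi(\eta A\eta^*)$ with
\begin{gather*}
 \eta=\sum_{m\geq0}\bigl(-\tfrac\beta2\bigr)^m\int_{0\leq s_1\leq\dots\leq s_m\leq1}G(s_1)\cdots G(s_m)\,\dd s,\\
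 G(s)=\int_\R f_\beta(t)\,\tau^{sP}_{-t}\bigl(P-\phi_{sP}(P)\bigr)\,\dd t .
\end{gather*}
Here $f_\beta$ is a probability density with $\int_{|t|\geq T}f_\beta\leq\e^{-\pi T/\beta}$.
\end{enumerate}

\section{Clustering under extensive perturbations}\label{sec:results}

Let $H,V\in\mP_c$, let $\tau$ be the dynamics generated by $H$, and let $\omega$ be a $(\tau,\beta)$-KMS state. Our clustering hypothesis is that, for some $C_0\geq1$ and $\mu>0$,
\begin{equation}\label{eq:C}
 |\Cov_\omega(A,B)|\leq C_0\norm A\norm B\,\e^{C_0(|X|+|Y|)-\mu d(X,Y)}\tag{C}
\end{equation}
for all finite $X,Y$ and $A\in\mA_X$, $B\in\mA_Y$, one of them even. It is implied by the one-sided hypothesis of \cite[Theorem~4.14]{B26}, which is
\begin{equation}\label{eq:C1}
 |\Cov_\omega(A,B)|\leq C_0\norm A\norm B\,|X|^{n_0}\,\e^{C_0|Y|-\mu d(X,Y)}.\tag{C$'$}
\end{equation}
Our LI hypothesis is the same as in \cite{B26}. For finite $X\subsetneq M\subsetneq M'$ and $A\in\mA_X$,
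\begin{equation}\label{eq:LI}
 |\omega_{V_{M'}}(A)-\omega_{V_M}(A)|\leq\norm A\,f_\li(|X|)\,\e^{-\mu d(X,M'\setminus M)},\tag{LI}
\end{equation}
where $f_\li$ is non-decreasing and $1\leq f_\li(t)\leq C_0\e^{C_0t}$. Then $\omega_V=\lim_{M\uparrow\Gamma}\omega_{V_M}$ exists and is a KMS state for $H+V$ \cite[Proposition~4.7]{B26}. Throughout, we set
\[
 \alpha=\begin{cases}1&\text{if $H$ is few-body, or if \eqref{eq:C} holds with a prefactor polynomial in $|X|+|Y|$,}\\ 1/D&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Decay of correlations under LI]\label{thm:main}
Assume \eqref{eq:C} and \eqref{eq:LI}. There are $C,\kappa>0$ such that the following holds for all finite $X,Y$ and $A\in\mA_X$, $B\in\mA_Y$, one of them even. Write $r=d(X,Y)$ and $N=|X|+|Y|$.
\begin{enumerate}
\item \textbf{Arbitrary supports.} For every $D\geq1$,
\[
 |\Cov_{\omega_V}(A,B)|\leq C\e^{CN}\norm A\norm B\exp\bigl(-\kappa r^{\alpha/D}\bigr).
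\]
\item \textbf{Connected supports.} If $D\geq2$ and $X$ and $Y$ are connected, then
\[
 |\Cov_{\omega_V}(A,B)|\leq C\e^{CN}\norm A\norm B\exp\bigl(-\kappa r^{\alpha/(D-1)}\bigr).
\]
\item \textbf{Support-dependent rate.} If $D\geq2$, then
\[
 |\Cov_{\omega_V}(A,B)|\leq Cf_\li(N)\norm A\norm B\exp\bigl(-\kappa(r^\alpha/N)^{1/(D-1)}\bigr).
\]
\end{enumerate}
\end{theorem}

The main step does not use LI. It replaces the volumes in \eqref{eq:C} by boundaries, and remains valid when the interiors of the two regions are perturbed. It has content already for $V=0$.

\begin{theorem}[Boundary law]\label{thm:boundary}
Assume \eqref{eq:C}. Let $\Lambda_1,\Lambda_2$ be disjoint, nonempty and finite, and put $\Lambda=\Lambda_1\cup\Lambda_2$, $r=d(\Lambda_1,\Lambda_2)$ and $b=|\partial\Lambda_1|+|\partial\Lambda_2|$. For $A\in\mA_{\Lambda_1}$ and $B\in\mA_{\Lambda_2}$, one of them even,
\[
 |\Cov_{\omega_{V_\Lambda}}(A,B)|\leq C\norm A\norm B\exp(Cb-\kappa r^\alpha).
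\]
\end{theorem}

The last theorem limits the exponents that can be achieved.

\begin{theorem}[Optimality and failure of exponential decay]\label{thm:opt}
Let $\Gamma=\Z^D$, $n=13$ and $\beta,c>0$. In each of the two cases below there are a finite-range interaction $H$, a KMS state $\omega$ for $H$, an interaction $V$ with $\norm V_c\leq1$, and even single-site observables $A_j,B_j$ of norm one at distances $r_j\to\infty$, with the following properties. For every $s\in(0,1]$, \eqref{eq:LI} holds for $sV$ with $\mu=c$ and $f_\li(t)=1+\beta t$. Moreover:
\begin{enumerate}
\item For $D\geq3$, the state $\omega$ satisfies \eqref{eq:C}, and
\[
 \Cov_{\omega_{sV}}(A_j,B_j)\geq s^2\exp\bigl(-C(r_j\log r_j)^{1/(D-1)}\bigr).
\]
\item For $D\geq4$, the state $\omega$ satisfies \eqref{eq:C1} with $n_0=0$, and
\[
 \Cov_{\omega_{sV}}(A_j,B_j)\geq s^2\exp\bigl(-Cr_j^{1/(D-2)}\bigr).
\]
\end{enumerate}
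\end{theorem}

\begin{remark}
Under \eqref{eq:C} and \eqref{eq:LI}, the best exponent in \eqref{eq:form} for few-body $H$ and connected supports is therefore exactly $1/(D-1)$ when $D\geq3$. Several questions remain open. For general $H$ we do not know whether $\alpha=1/D$ can be improved, and for few-body $H$ we do not know whether $1/D$ is optimal for scattered supports. Under \eqref{eq:C1} the best exponent for few-body $H$ and connected supports lies between $1/(D-1)$ and $1/(D-2)$, so exponential decay is undecided there for $D=3$. Finally, the examples are not translation-invariant, and their perturbation $V$ is not few-body.
\end{remark}

\section{Proofs of the upper bounds}\label{sec:upper}

We first deduce the main theorem from the boundary law. All observables $A,B$ in this section have norm at most one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since covariances are at most $2$, we may assume $r\geq4$. Suppose that $\Lambda_1\supsetneq X$ and $\Lambda_2\supsetneq Y$ satisfy $d(\Lambda_1,\Lambda_2)\geq r/2$ and $d(X\cup Y,\Gamma\setminus\Lambda)\geq R$. Apply \eqref{eq:LI} to $AB$, $A$ and $B$ with $M=\Lambda$ and $M'\uparrow\Gamma$. With Theorem~\ref{thm:boundary} this gives
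\begin{equation}\label{eq:two}
 |\Cov_{\omega_V}(A,B)|\leq3f_\li(N)\e^{-\mu R}+C\exp(Cb-\kappa r^\alpha).
\end{equation}
For an integer $1\leq R\leq r/4$, the choice $\Lambda_1=X_R$, $\Lambda_2=Y_R$ is admissible and has $b\leq CNR^{D-1}$. If $D=1$, then $\alpha=1$, and $R=\lfloor r/4\rfloor$ proves (1).

Let $D\geq2$ and $R=\lfloor\eps(r^\alpha/N)^{1/(D-1)}\rfloor$. For a small constant $\eps$ we have $R\leq r/4$ and $Cb\leq\kappa r^\alpha/2$ in \eqref{eq:two}. This proves (3) when $R\geq1$, and (3) is trivial when $R=0$. Statement (1) is trivial if $N\geq r^{\alpha/D}$. Otherwise $(r^\alpha/N)^{1/(D-1)}\geq r^{\alpha/D}$, so it follows from (3).

For (2), take $R=\lfloor\eps r^{\alpha/(D-1)}\rfloor$. The claim is trivial if $N\geq R$. Otherwise, connectedness gives $X\subseteq B_R(x)$ and $Y\subseteq B_R(y)$ for $x\in X$ and $y\in Y$. We apply \eqref{eq:two} with $\Lambda_1=B_{2R}(x)$ and $\Lambda_2=B_{2R}(y)$, for which $b\leq CR^{D-1}$.
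\end{proof}

The rest of this section proves Theorem~\ref{thm:boundary}. By Lemma~\ref{lem:even}, $\omega$ is even, and hence so are its perturbations by even operators. We may therefore assume that both $A$ and $B$ are even.

\subsection{Moving the perturbation to the boundary}

Let $\mZ_i$ be the family of finite sets that meet both $\Lambda_i$ and its complement. If $Z\in\mZ_i$ and $x\in Z\cap\Lambda_i$, then $\diam Z\geq d(x,\partial\Lambda_i)$. Thus, for $\Phi\in\mP_c$,
\begin{equation}\label{eq:cross}
 \sum_{Z\in\mZ_i}\e^{c\diam Z/2}\norm{\Phi(Z)}\leq\norm\Phi_c\sum_{x\in\Lambda_i}\e^{-c\,d(x,\partial\Lambda_i)/2}\leq C\norm\Phi_c\,b .
\end{equation}
For few-body $H$, the bound $Cb$ holds with an additional factor $\e^{\lambda|Z|}$ in the sum. Put
\[
 H'=H_{\Lambda_1}+H_{\Lambda_2},\qquad V'=V_{\Lambda_1}+V_{\Lambda_2},\qquad W=\sum_{Z\in\mZ_1\cup\mZ_2}H(Z).
\]
Then $H'+W$ is the sum of all terms of $H$ that meet $\Lambda$.

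We add auxiliary fermionic modes $\tilde a_{x,i}$ at the sites of $\Lambda$. Let $\widehat\mA$ be the enlarged CAR algebra. Let $\mB$ and $\mB_i$ be the algebras of the auxiliary modes over $\Lambda$ and $\Lambda_i$. Multiplying the generators of $\mA$ by the parity operator of $\mB$ identifies $\widehat\mA$ with $\mA\otimes\mB$ and leaves the even elements of $\mA$ unchanged. For even states we then have $(\phi\otimes\rho)(FG)=\phi(F)\rho(G)$ for $F\in\mA$ and $G\in\mB$. The even unitary
\[
 U=\exp\Bigl(\frac\pi2\sum_{x\in\Lambda}\sum_{i=1}^n(\tilde a_{x,i}^*a_{x,i}-a_{x,i}^*\tilde a_{x,i})\Bigr)
\]
defines an automorphism $\iota=U\cdot U^*$. It maps $a_{x,i}\mapsto\tilde a_{x,i}$ and $\tilde a_{x,i}\mapsto-a_{x,i}$ for $x\in\Lambda$, and fixes all other modes.

Let $\rho_i$ be the Gibbs state of $\iota(H_{\Lambda_i}+V_{\Lambda_i})$ on $\mB_i$, and let $\tilde\tau$ be the dynamics generated by $\iota(H'+V')$ on $\mB$. Then
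\[
 \widehat\omega=(\omega\otimes\tr)_{\iota(H'+V')}=\omega\otimes\rho_1\otimes\rho_2
\]
is a KMS state for $\widehat\tau=\tau\otimes\tilde\tau$. The next lemma reconnects the exterior of $\Lambda$ to the auxiliary modes.

\begin{lemma}\label{lem:swap}
For $F\in\mA$ we have $\widehat\omega_{\iota(W)-W}(\iota(F))=\omega_{V'}(F)$.
\end{lemma}
\begin{proof}
The state $\phi=(\omega\otimes\tr)_{-H'-W}$ is a KMS state for the dynamics generated by the terms of $H$ disjoint from $\Lambda$. This dynamics fixes $U$. Hence it commutes with $\iota$, and $\phi\circ\iota=\phi$ by the KMS condition. By (K2), $\phi_{\iota(Q)}\circ\iota=\phi_Q$ for all self-adjoint $Q$. For $Q=\iota^{-1}(H')+H'+V'+W$ we have $\phi_{\iota(Q)}=\widehat\omega_{\iota(W)-W}$, while
\[
 \phi_Q=(\omega\otimes\tr)_{V'+\iota^{-1}(H')}.
\]
Since $V'\in\mA^+$ and $\iota^{-1}(H')\in\mB^+$, this last state restricts to $\omega_{V'}$ on $\mA$.
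\end{proof}

Let $\mZ_i'=\{Z\in\mZ_i:\diam Z\leq r/4\}$. Sets from $\mZ_1'$ and $\mZ_2'$ have distance at least $r/2$. Define
\[
 O(Z)=\iota(H(Z))-H(Z),\qquad P_i=\sum_{Z\in\mZ_i'}O(Z),\qquad\psi=\widehat\omega_{P_1+P_2}.
\]
By \eqref{eq:cross}, both $V_\Lambda-V'$ and $\iota(W)-W-P_1-P_2$ have norm at most $Cb\,\e^{-cr/8}$. By (K3) and Lemma~\ref{lem:swap}, $\Cov_{\omega_{V_\Lambda}}(A,B)$ and $\Cov_\psi(\iota(A),\iota(B))$ therefore differ by at most $Cb\,\e^{-cr/8}$.

It now suffices to find linear functionals $g_i$ on $\mB_i^+$ such that
\begin{equation}\label{eq:goal}
 |\psi(AB)-g_1(A)g_2(B)|\leq\delta\coloneqq C\exp(Cb-\kappa r^\alpha)
\end{equation}
for all $A\in\mB_1^+$ and $B\in\mB_2^+$ of norm at most one. Indeed, assume $\delta\leq1$ and apply \eqref{eq:goal} to the pairs $(A,B)$, $(1,1)$, $(A,1)$ and $(1,B)$. The factorized expressions cancel in $\psi(AB)\psi(1)-\psi(A)\psi(B)$, which gives $|\Cov_\psi(A,B)|\leq6\delta$. For $\delta>1$ this bound is trivial.

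\subsection{General interactions}

By (K4), applied twice, $\psi(F)=\widehat\omega(\eta_1\eta_2F\eta_2^*\eta_1^*)$. All interactions involved have $\norm\cdot_c$-norm at most $C(\norm H_c+\norm V_c)$. By \eqref{eq:cross} and Lemma~\ref{lem:qbp}, we can write
\[
 \eta_i=\sum_\nu\eta_{i,\nu},\qquad\sum_\nu\e^{\gamma k_\nu}\norm{\eta_{i,\nu}}\leq\e^{Cb},
\]
where $\eta_{i,\nu}$ is even and supported on at most $Ck_\nu^D$ sites within distance $k_\nu$ of $\Lambda_i$. For $L\leq r/4$, let $\eta_i^L$ be the sum of the terms with $k_\nu\leq L$. Replacing both $\eta_i$ by $\eta_i^L$ and commuting even operators with disjoint supports gives
\[
 \bigl|\psi(AB)-\widehat\omega\bigl(\eta_1^LA(\eta_1^L)^*\;\eta_2^LB(\eta_2^L)^*\bigr)\bigr|\leq4\e^{Cb-\gamma L}.
\]
Consider terms $F_1=\eta_{1,\nu}A\eta_{1,\nu'}^*$ and $F_2=\eta_{2,\nu''}B\eta_{2,\nu'''}^*$ of the two factors. Each $F_i$ is even and lies in the algebra generated by $\mB_i$ and $\mA_{S_i}$, where $|S_i|\leq CL^D$ and $d(S_1,S_2)\geq r/2$. Taking the partial expectation with respect to $\rho_i$ turns $F_i$ into some $F_i'\in\mA_{S_i}^+$ with $\norm{F_i'}\leq\norm{F_i}$. Since the $\rho_i$ are even, $\Cov_{\widehat\omega}(F_1,F_2)=\Cov_\omega(F_1',F_2')$. We apply \eqref{eq:C} and sum over the four indices. With $g_i(F)=\widehat\omega(\eta_i^LF(\eta_i^L)^*)$, the result is
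\[
 |\psi(AB)-g_1(A)g_2(B)|\leq C\e^{Cb}\bigl(\e^{-\gamma L}+\e^{CL^D-\mu r/2}\bigr).
\]
Choosing $L=\eps r^{1/D}$ with $\eps$ small proves \eqref{eq:goal} with $\alpha=1/D$. If the prefactor in \eqref{eq:C} is polynomial, then $\e^{CL^D}$ is replaced by a polynomial in $L$, and $L=r/4$ gives $\alpha=1$.

\subsection{Few-body interactions}

Here we use the expansion (K2) instead of QBP. The required input is clustering at imaginary times, with a loss that is only exponential in the number of operators.

\begin{lemma}[Imaginary-time clustering]\label{lem:imag}
Let $H$ be few-body and assume \eqref{eq:C}. There are $K\geq1$ and $\kappa>0$ with the following property. Let $\{1,\dots,m\}=I_1\sqcup I_2$. Let $S_j$ be nonempty finite sets with $d(S_j,S_k)\geq r>0$ for $j\in I_1$, $k\in I_2$. Let each $o_j\in\mA_{S_j}$ be even or odd, with an even number of odd operators in each $I_i$. For $0\leq s_1\leq\dots\leq s_m\leq\beta$, put
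\[
 \langle I\rangle=\omega\Bigl(\prod_{j\in I}\tau_{\ii s_j}(o_j)\Bigr),
\]
with the factors in increasing order of $j$. Then
\[
 \bigl|\langle I_1\cup I_2\rangle-\varsigma\,\langle I_1\rangle\langle I_2\rangle\bigr|\leq K\e^{-\kappa r}\prod_{j=1}^mK^{|S_j|}\norm{o_j},
\]
where $\varsigma=\pm1$ is the fermionic sign for moving the operators of $I_1$ to the left of those of $I_2$.
\end{lemma}

\begin{proof}
Let $\eps=\lambda/3$. A weighted geometric mean of \eqref{eq:C} and the trivial covariance bound gives, for some $\mu'>0$,
\begin{equation}\label{eq:weak}
 |\Cov_\omega(F,G)|\leq C\norm F\norm G\,\e^{\eps(|X|+|Y|)-\mu'd(X,Y)}
\end{equation}
for $F\in\mA_X$ and $G\in\mA_Y$, one of them even. Take $t_0$ from Lemma~\ref{lem:short}, and set $\delta_0=\min(t_0/\beta,1)$ and $M_I=\prod_{j\in I}2\e^{2\eps|S_j|}\norm{o_j}$. We rescale all times by one complex parameter and consider
\[
 g_I(z)=\omega\Bigl(\prod_{j\in I}\tau_{\ii zs_j}(o_j)\Bigr).
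\]
By (K1) this is defined for $0\leq\operatorname{Re}z\leq1$, and $g_I(1)=\langle I\rangle$.

We claim that $g_I$ extends analytically to the wider strip $-\delta_0<\operatorname{Re}z<1+\delta_0$, with $|g_I|\leq M_I$. A point of this strip has the form $z=z'+\zeta$ with $0\leq\operatorname{Re}z'\leq1$ and $|\zeta|\leq\delta_0$. Replace $o_j$ by the entire element $o_j^{(k)}=\sqrt{k/\pi}\int\e^{-kt^2}\tau_t(o_j)\,\dd t$. Then
\[
 \tau_{\ii zs_j}\bigl(o_j^{(k)}\bigr)=\tau_{\ii z's_j}\Bigl(\bigl(\tau_{\ii\zeta s_j}(o_j)\bigr)^{(k)}\Bigr).
\]
By Lemma~\ref{lem:short}, the inner operator has norm at most $2\e^{2\eps|S_j|}\norm{o_j}$. It converges to $\tau_{\ii\zeta s_j}(o_j)$ as $k\to\infty$, uniformly in $\zeta$. By (K1), the entire functions obtained in this way are bounded by $M_I$ and converge uniformly on the wider strip. This proves the claim. For $|z|<\delta_0$ it also shows that $g_I(z)$ is obtained by inserting the series of Lemma~\ref{lem:short}.

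Put $h=g_{I_1\cup I_2}-\varsigma g_{I_1}g_{I_2}$ and $M=M_{I_1\cup I_2}$. Then $|h|\leq2M$ on the wider strip. For $|z|\leq\delta_0/2$, expand every factor by Lemma~\ref{lem:short}, and let $\varrho_j$ be the range of the term chosen for the $j$-th factor. If all $\varrho_j\leq r/4$, the two groups of operators have distance at least $r/2$. Reordering them produces the sign $\varsigma$. The product within each group is even, so \eqref{eq:weak} applies. If some $\varrho_j>r/4$, we use the trivial bound together with $1\leq\exp(c\sum_j\varrho_j-cr/4)$. Summing with the weights in \eqref{eq:short} gives
\[
 |h(z)|\leq CM\e^{-\kappa'r}\quad\text{for }|z|\leq\delta_0/2,\qquad\kappa'=\min(\mu'/2,c/4).
\]
Apply the two-constants theorem to the wider strip with this disc removed. The harmonic measure $\theta$ of the circle, seen from $z=1$, is positive and depends only on $\delta_0$. Hence $|h(1)|\leq CM\e^{-\theta\kappa'r}$.
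\end{proof}

We now prove \eqref{eq:goal} with $\alpha=1$. Fix $Z_1,\dots,Z_m\in\mZ_1'\cup\mZ_2'$ and ordered times $s_j\in[0,\beta]$. Let $I_i=\{j:Z_j\in\mZ_i'\}$ and $O_j=\widehat\tau_{\ii s_j}(O(Z_j))$, understood inside correlation functions as in (K1). We estimate
\[
 \mathcal E=\widehat\omega\Bigl(AB\prod_{j=1}^mO_j\Bigr)-\widehat\omega\Bigl(A\prod_{j\in I_1}O_j\Bigr)\,\widehat\omega\Bigl(B\prod_{j\in I_2}O_j\Bigr).
\]
Expand $O(Z_j)$ in Majorana monomials $\tilde o_j$ of the auxiliary modes over $Z_j$. This gives at most $4^{n|Z_j|}$ terms $o_j\tilde o_j$. Here $o_j\in\mA_{Z_j}$ has the parity of $\tilde o_j$, and $\norm{o_j}\leq\norm{O(Z_j)}$.

Choose one term for each $j$. Let $q_i$ be the number of odd $o_j$ with $j\in I_i$, let $q=q_1+q_2$, and put
\[
 u_1=\rho_1\Bigl(A\prod_{j\in I_1}\tilde\tau_{\ii s_j}(\tilde o_j)\Bigr),\qquad u_2=\rho_2\Bigl(B\prod_{j\in I_2}\tilde\tau_{\ii s_j}(\tilde o_j)\Bigr).
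\]
By (K1), $|u_i|\leq1$. This is the only information we use about the auxiliary Hamiltonians, apart from their evenness. Separating the original from the auxiliary modes shows that the three correlation functions in $\mathcal E$ equal
\[
 (-1)^{\binom q2}\varsigma\,u_1u_2\langle I_1\cup I_2\rangle,\qquad(-1)^{\binom{q_1}2}u_1\langle I_1\rangle,\qquad(-1)^{\binom{q_2}2}u_2\langle I_2\rangle .
\]
These identities follow from the CAR at real times and extend by the uniqueness in (K1). If some $q_i$ is odd, then $u_i=0$ and the contribution to $\mathcal E$ vanishes. Otherwise $\binom q2\equiv\binom{q_1}2+\binom{q_2}2$ modulo $2$, and Lemma~\ref{lem:imag} applies with distance $r/2$. Thus
\[
 |\mathcal E|\leq K\e^{-\kappa r/2}\prod_j(4^nK)^{|Z_j|}\norm{O(Z_j)}.
\]
By (K1) we also have $|\mathcal E|\leq2\prod_j\norm{O(Z_j)}$. A weighted geometric mean of the two bounds gives, with a smaller $\kappa$,
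\[
 |\mathcal E|\leq C\e^{-\kappa r}\prod_j\e^{\lambda|Z_j|}\norm{O(Z_j)}.
\]

Insert this into the series (K2) for $\widehat\omega$ and $P_1+P_2$. The sum over all interlacings of two ordered sets of times produces the product of the two ordered integrals. So the factorized terms add up to $\mN_{P_1}(A)\mN_{P_2}(B)$. The few-body form of \eqref{eq:cross} then yields
\[
 |\mN_{P_1+P_2}(AB)-\mN_{P_1}(A)\mN_{P_2}(B)|\leq C\e^{-\kappa r}\sum_{m\geq0}\frac{(C\beta b)^m}{m!}\leq C\e^{Cb-\kappa r}.
\]
Division by $\mN_{P_1+P_2}(1)\geq\e^{-Cb}$ gives \eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:boundary}.\qed

\section{Proof of the lower bounds}\label{sec:lower}

\subsection{A gauge theory on a slab}

For integers $w\geq\ell\geq4$, let $\K$ be the cubical complex with vertex set
\[
 \Z_w\times\{0,\dots,\ell\}\times\{0,\dots,w\}.
\]
Every edge or plaquette has a base vertex, from which it extends in positive coordinate directions. Distances between cells are graph distances in $\K$ between base vertices. They are at most $3w$. Constants in this subsection are independent of $w$ and $\ell$.

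A configuration is a function $\chi$ from the edges to $\F_2$. For an edge set $T$, put $\chi(T)=\sum_{e\in T}\chi(e)$ and $\sigma_T=(-1)^{\chi(T)}$. The flux $u=\dd\chi$ is the set of plaquettes $p$ with $\sigma_{\partial p}=-1$. We give $\chi$ a probability proportional to $10^{-4|u|}$. This is the Gibbs measure of $-J\sum_p\sigma_{\partial p}$ with $\e^{-2\beta J}=10^{-4}$.

A plaquette set is \emph{closed} if it contains an even number of faces of every cube. Since $\K$ retracts to a circle, the fluxes are exactly the closed sets, and each has the same number of preimages. Two plaquettes are adjacent if they are faces of a common cube. If $u$ is closed and $u\subseteq\Delta$, the intersection of $u$ with any connected component of $\Delta$ is again closed.

\begin{lemma}\label{lem:geom}
\begin{enumerate}
\item Let $\Delta$ be a connected set of at most $\ell/4$ plaquettes. Every closed $v\subseteq\Delta$ has a \emph{filling}: a configuration $\zeta$ with $\dd\zeta=v$, supported within distance $C|\Delta|$ of $\Delta$.
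\item Let $T$ be an edge set with $|T|<w$ and even degree at every vertex. Then $\sigma_T=(-1)^{|u\cap\Sigma_T|}$ for a fixed set $\Sigma_T$ of at most $C|T|^3$ plaquettes within distance $C|T|$ of $T$.
\item Let $u,u'$ be independent fluxes and $m\geq0$. The probability that a given plaquette lies in a component of $u\cup u'$ with more than $m$ elements is at most $\e^{-m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Enlarge the bounding box of $\Delta$ by one in every direction and intersect it with $\K$. The resulting box $Q$ has sides at most $|\Delta|+2<\ell$. It neither wraps around nor touches two opposite sides of $\K$. Let $Q'$ be the union of the faces of $Q$ that are not in the boundary of $\K$. Then $v$ is a cocycle of the pair $(Q,Q')$. This pair is a product of three intervals, each taken relative to one or both endpoints. By the K\"unneth formula its cohomology vanishes except possibly in degree three. So $v=\dd\zeta$ on $Q$ with $\zeta=0$ on $Q'$, and we extend $\zeta$ by zero.

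(2) A component of $T$ with $j<w$ edges is a cycle in a box with sides at most $j$. This box is contractible, so the component bounds a set of plaquettes in it. Add these sets modulo $2$.

(3) Fix a connected set $\Delta$ of $j$ plaquettes. If it is a component of $u\cup u'$, erasing $u\cap\Delta$ and $u'\cap\Delta$ leaves a pair of fluxes. There are at most $3^j$ choices for the erased parts, and erasing multiplies the weight by at least $10^{4j}$. So this event has probability at most $(3\cdot10^{-4})^j$. Each plaquette has at most ten neighbors, so at most $100^j$ sets $\Delta$ contain a given plaquette. Finally, $\sum_{j>m}0.03^j\leq\e^{-m}$.
\end{proof}

We fix one filling for every pair $(\Delta,v)$ as in (1).

\begin{lemma}\label{lem:gauge}
Let $T$ be an edge set, and let $F$ with $|F|\leq1$ depend only on edges at distance at least $r$ from $T$.
\begin{enumerate}
\item If $F=\sigma_S$, then $|\Cov(F,\sigma_T)|\leq C\e^{C(|S|+|T|)-\kappa r}$.
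\item If $\ell=w$, then $|\Cov(F,\sigma_T)|\leq C\e^{C|T|-\kappa r}$ for every such $F$.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (2) read $|S|=0$. Fix a small $\eps\leq1/12$ and then a large $C_1$. We may assume $C_1(1+|S|+|T|)\leq r\leq3w$, since otherwise the claim is trivial. Suppose $T$ has odd degree at some vertex. Flipping all edges at this vertex preserves the measure and $F$, and reverses $\sigma_T$, so the covariance vanishes. In case (1) the same holds for $S$. Hence we may apply Lemma~\ref{lem:geom}(2) to $T$, and in case (1) also to $S$.

For independent configurations $\chi,\chi'$ with fluxes $u,u'$,
\begin{equation}\label{eq:copies}
 2\Cov(F,\sigma_T)=\E\bigl[(F(\chi)-F(\chi'))(\sigma_T(\chi)-\sigma_T(\chi'))\bigr].
\end{equation}
Let $\Delta$ be the union of the components of $u\cup u'$ that meet $\Sigma_T$. Let $\mathcal G$ be the event that each of them has at most $\eps r$ elements. By Lemma~\ref{lem:geom}(3), $\mathcal G$ fails with probability at most $C|T|^3\e^{-\eps r}$. It remains to show that $\mathcal G$ contributes zero to \eqref{eq:copies}.

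Exchanging $u\cap\Delta$ with $u'\cap\Delta$ is a weight-preserving involution on pairs of fluxes. It preserves $\mathcal G$ and reverses the second factor in \eqref{eq:copies}. In case (1), the first factor depends only on the fluxes on $\Sigma_S$. On $\mathcal G$ this set is disjoint from $\Delta$, so the first factor is unchanged, which proves (1).

In case (2) we have $\eps r\leq\ell/4$. On $\mathcal G$, the restriction of $u+u'$ to each component of $\Delta$ thus has a filling. Let $\zeta$ be the sum of these fillings. The map $(\chi,\chi')\mapsto(\chi+\zeta,\chi'+\zeta)$ implements the exchange. It is a measure-preserving involution, because it preserves $u\cup u'$ and $u+u'$. Since $\zeta$ is supported within distance $C|T|+C\eps r<r$ of $T$, the first factor is again unchanged.
\end{proof}

The two ends of the slab are nevertheless strongly correlated. For $i=0,1$, let $L_i$ be the loop $\Z_w\times\{0\}\times\{iw\}$. Put $m_0=\lceil4\log w\rceil$.

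\begin{lemma}\label{lem:bit}
If $w\geq48$ and $\ell\geq4m_0$, there are $\pm1$-valued functions $F_i$, depending only on edges within distance $Cm_0$ of $L_i$, such that $\E F_i=0$ and $\E F_0F_1\geq1/2$.
\end{lemma}
\begin{proof}
Let $\bar\chi$ be $\chi$ plus the fillings of all components of $u$ with at most $m_0$ elements, and set $F_i=(-1)^{\bar\chi(L_i)}$. Only components within distance $Cm_0$ of $L_i$ contribute, and these are determined by edges within distance $Cm_0$. Flipping all edges from $\{0\}\times\{y\}\times\{t\}$ to $\{1\}\times\{y\}\times\{t\}$, for all $y,t$, preserves $u$ and reverses $F_i$. So $\E F_i=0$.

There are at most $12w^3$ plaquettes. By Lemma~\ref{lem:geom}(3), all components of $u$ have at most $m_0$ elements with probability at least $1-12/w$. In that case $\dd\bar\chi=0$. Since $L_0$ and $L_1$ together bound a cylinder, this implies $F_0=F_1$.
\end{proof}

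\subsection{Folding the slab into the lattice}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Let $R$ be a large integer and $q=R^{D-2}$. Let $p:\Z\to\{1,\dots,R\}^{D-2}$ be the $2q$-periodic walk that traverses a Hamiltonian path of this cube forwards and then backwards. It visits each point twice per period and has steps of length at most one. We choose $w$, $\ell$ and a map $\pi$ from the vertices of $\K$ to $\Z^D$ as follows.

In case (2), take
\[
 \ell=w=2q,\qquad\pi(x,y,t)=(p(x),y,t).
\]
In case (1), let $|x|$ be the distance of $x\in\Z_w$ from $0$, and take
\[
 \ell=\lceil20D\log R\rceil,\qquad w=2q\lfloor R/\ell\rfloor,\qquad\pi(x,y,t)=\bigl(p(x),\,y+\lfloor\ell|x|/q\rfloor,\,t\bigr).
\]
For large $R$, Lemma~\ref{lem:bit} applies in both cases, the map $\pi$ is $2$-Lipschitz, and $\diam\pi(L_i)\leq DR$. Moreover, $\pi$ is at most four-to-one. This is clear in case (2). In case (1), the second component of $\pi$ confines $|x|$ to a half-open interval of length $q(\ell+1)/\ell\leq2q$. So $x$ lies in one of two arcs with at most $2q$ points each. The value of $p(x)$ leaves at most two choices in each arc, and $x$ determines $y$. Note also that
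\begin{equation}\label{eq:R}
 R\leq C(w\log w)^{1/(D-1)}\ \text{ in case (1)},\qquad R\leq w^{1/(D-2)}\ \text{ in case (2)}.
\end{equation}

\subsubsection*{The reference state}

We represent an edge with base vertex $v$ by the spin $1-2a^*a$ of its own mode at the site $\pi(v)$. Twelve modes per site suffice, and we reserve the thirteenth. Take one such block for every large $R$, and translate the blocks so that they are disjoint. Let $H$ be the sum of their plaquette interactions. It has finite range and finite norm. The product $\omega$ of the Gibbs states of the blocks and the tracial state on all unused modes is a KMS state for $H$.

We verify clustering for disjoint $X$ and $Y$, the other case being trivial. The state $\omega$ is invariant under phase rotations of individual modes. Averaging over these rotations reduces the claim to functions $A,B$ of the spins and does not increase norms. Write $B$ as a sum of at most $2^{n|Y|}$ spin monomials $\sigma_T$, with coefficients bounded by $\norm B$. Monomials containing an unused mode have zero covariance with $A$. Any other monomial factorizes over the blocks as $\prod_j\sigma_{T_j}$. Within a block, edges placed in $X$ and in $Y$ have distance at least $d(X,Y)/2$.

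In case (1), expand $A$ in the same way. By independence of the blocks and telescoping,
\[
 |\Cov(\sigma_S,\sigma_T)|\leq\sum_{j:\,T_j\neq\emptyset}|\Cov(\sigma_{S_j},\sigma_{T_j})|,
\]
so Lemma~\ref{lem:gauge}(1) gives \eqref{eq:C}. In case (2), condition on the spins in $X$ and telescope to obtain
\[
 |\Cov(A,\sigma_T)|\leq\norm A\sum_{j:\,T_j\neq\emptyset}\E\bigl|\E[\sigma_{T_j}\mid X]-\E\sigma_{T_j}\bigr|.
\]
Each summand is the covariance of $\sigma_{T_j}$ with a sign that depends only on the edges of block $j$ placed in $X$. So Lemma~\ref{lem:gauge}(2) gives \eqref{eq:C1} with $n_0=0$.

\subsubsection*{The perturbation}

In each block, let $\xi_i$ be the spin of the reserved mode at $x_i=\pi(0,0,iw)$, for $i=0,1$. Then $d(x_0,x_1)=w$. Let $Z_i$ consist of $x_i$ and the sites carrying the edges on which $F_i$ depends. Since $m_0\leq C\log R$, we have $\diam Z_i\leq C_2R$ for a constant $C_2$. For large $R$ all these sets are pairwise disjoint. Define
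\[
 V(Z_i)=-\e^{-cC_2R}\,\xi_iF_i,
\]
and let all other terms of $V$ vanish. Then $\norm V_c\leq1$.

We index the data of a term by its set $Z$. All terms of $H$ and $V$ commute, and under $\omega$ the $\xi_Z$ are uniform signs, independent of each other and of all other spins. Therefore
\[
 \omega_{sV_M}(A)=\omega\Bigl(A\prod_{Z\subseteq M}(1+t_Z\xi_ZF_Z)\Bigr),\qquad t_Z=\tanh\bigl(s\beta\e^{-cC_2R}\bigr)\leq\beta\e^{-c\diam Z}.
\]
Let $A\in\mA_X$ and $X\subseteq M\subseteq M'$. A factor with $x_Z\notin X$ can be omitted, by averaging over $\xi_Z$. Any other factor changes the expectation by at most $t_Z\norm A$ when it is added, because the remaining factors form a probability density. At most $|X|$ such factors occur for $M'$ but not for $M$. Each of their sets $Z$ meets both $X$ and $M'\setminus M$. Hence
\[
 |\omega_{sV_{M'}}(A)-\omega_{sV_M}(A)|\leq\beta|X|\,\norm A\,\e^{-c\,d(X,M'\setminus M)},
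\]
which is \eqref{eq:LI}.

Finally, $\omega_{sV}(\xi_i)=t_{Z_i}\E F_i=0$. By Lemma~\ref{lem:bit} and concavity of $\tanh$,
\[
 \Cov_{\omega_{sV}}(\xi_0,\xi_1)=t_{Z_0}t_{Z_1}\,\E F_0F_1\geq\frac{s^2}2\tanh^2\bigl(\beta\e^{-cC_2R}\bigr)\geq s^2\e^{-CR}.
\]
Together with \eqref{eq:R}, this proves both lower bounds.
\end{proof}

\appendix
\section{Technical lemmas}

The first lemma allows the number of modes to depend on the site, as it does in $\widehat\mA$.

\begin{lemma}[Expansion of the QBP operator]\label{lem:qbp}
Let $\Psi$ and $O$ be interactions with $\norm\Psi_c+\norm O_c\leq J$, and let $\phi$ be a KMS state for $\Psi$. Suppose that all nonzero terms of $O$ meet a finite set $\Lambda$, and put $M=\sum_Z\e^{c\diam Z/2}\norm{O(Z)}$. Then the operator $\eta$ in (K4) for $P=\sum_ZO(Z)$ has an expansion
\[
 \eta=\sum_\nu\eta_\nu,\qquad\sum_\nu\e^{\gamma k_\nu}\norm{\eta_\nu}\leq\e^{CM},
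\]
where $\eta_\nu$ is even and supported on at most $Ck_\nu^D$ sites within distance $k_\nu$ of $\Lambda$. The constants $C,\gamma>0$ depend only on the lattice, $c$, $\beta$ and $J$.
\end{lemma}
\begin{proof}
The fermionic Lieb--Robinson bound, see \cite{NSY18} and \cite[Proposition~B.1]{B26}, gives
\[
 \norm{[\tau^{sP}_t(F),G]}\leq C|Z|\,\norm F\norm G\,\e^{v|t|-c\,d(Z,Y)/2}
\]
for $F\in\mA_Z^+$ and $G\in\mA_Y$, uniformly in $s\in[0,1]$. On even elements, $\E_S$ is a limit of averages over conjugations by local unitaries supported outside $S$. Thus, for $x\in Z$,
\[
 \norm{(1-\E_{B_k(x)})\tau_t^{sP}(F)}\leq\norm F\min\bigl(2,\;C|Z|\,\e^{v|t|-c(k-\diam Z)/2}\bigr).
\]
Choose $0<\theta\leq1/2$ with $\theta v\leq\pi/(2\beta)$, and bound the minimum by the geometric mean with weight $\theta$ on its second entry. Since $|Z|\leq C(1+\diam Z)^D$, integration against $f_\beta$ gives the bound $C\norm F\e^{c\diam Z/2-2\gamma k}$ with $\gamma=\theta c/4$.

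Apply this to $F=O(Z)-\phi_{sP}(O(Z))$ with a fixed $x_Z\in Z\cap\Lambda$, and telescope in $k$. We obtain $G(s)=\sum_Z\sum_{k\geq1}G_{Z,k}(s)$ with
\[
 G_{Z,k}(s)\in\mA^+_{B_k(x_Z)},\qquad\sum_{Z,k}\e^{\gamma k}\sup_s\norm{G_{Z,k}(s)}\leq CM.
\]
Insert this into the series for $\eta$. Its terms are indexed by finite sequences $\nu=((Z_j,k_j))_j$, and we put $k_\nu=\sum_jk_j$. The corresponding term is supported in $\bigcup_jB_{k_j}(x_{Z_j})$. This set has at most $C\sum_jk_j^D\leq Ck_\nu^D$ sites. The weighted norms sum to at most $\sum_m(CM)^m/m!$.
\end{proof}

\begin{lemma}\label{lem:even}
A KMS state $\omega$ for $H\in\mP_c$ that satisfies \eqref{eq:C} is even.
\end{lemma}
\begin{proof}
Let $F\in\mA_X$ be odd with $\norm F\leq1$. For $x\notin X$, put $P=-\sum_{Z\ni x}H(Z)$. The dynamics $\tau^P$ fixes the unitary $u=a_{x,1}+a_{x,1}^*$. The KMS condition gives $\omega_P(F)=\omega_P(uFu)=-\omega_P(F)$, so $\omega_P(F)=0$.

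By Lemma~\ref{lem:qbp}, the QBP operator for $P$ is within $C\e^{-\gamma L}$ of some $\eta^L\in\mA^+_{B_L(x)}$ with $\norm{\eta^L}\leq C$, uniformly in $x$. For $d(x,X)>L$ and $Q=\eta^L(\eta^L)^*$ it follows that $|\omega(FQ)|+|\omega(Q)-1|\leq C\e^{-\gamma L}$. By \eqref{eq:C}, $\Cov_\omega(F,Q)\to0$ as $d(x,X)\to\infty$ with $L$ fixed. Hence $|\omega(F)|\leq C\e^{-\gamma L}$ for every $L$.
\end{proof}

The last lemma is the commutator expansion of \cite[Theorem~6.2.4]{BR2}, with weights for the size and the range of the supports.

\begin{lemma}[Short complex times]\label{lem:short}
Let $H$ be few-body and $\eps=\lambda/3$. There is $t_0>0$ such that, for every even or odd $o\in\mA_S$, the map $t\mapsto\tau_t(o)$ is analytic in a neighborhood of the disc $|t|\leq t_0$. On this disc, $\tau_t(o)=\sum_\nu o_\nu(t)$. Each $o_\nu(t)$ has the parity of $o$ and is supported in a set $S^\nu$ within distance $\varrho_\nu$ of $S$, and
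\begin{equation}\label{eq:short}
 \sum_\nu\e^{\eps|S^\nu|+c\varrho_\nu}\norm{o_\nu(t)}\leq2\e^{2\eps|S|}\norm o .
\end{equation}
\end{lemma}
\begin{proof}
Put $J_p=\sup_x\sum_{Z\ni x,\,|Z|=p}\e^{c\diam Z}\norm{H(Z)}$. Since $J_p\leq C\e^{-\lambda p}$, the number $J=1+\sum_p\e^{2\eps p}J_p$ is finite. The terms of the Taylor series of $\tau_t(o)$ are
\[
 \frac{(\ii t)^m}{m!}\,[H(Z_m),[\dots,[H(Z_1),o]\dots]],
\]
where each $Z_j$ meets $S\cup Z_1\cup\dots\cup Z_{j-1}$. We take $S^\nu=S\cup\bigcup_jZ_j$ and $\varrho_\nu=\sum_j\diam Z_j$. Fix the sizes $p_j=|Z_j|$ and put $q=|S|+\sum_jp_j$. The terms with these sizes contribute to \eqref{eq:short} at most
\[
 \norm o\,\frac{(2|t|q)^m}{m!}\,\e^{\eps q}\prod_jJ_{p_j}\leq\norm o\,\e^{2\eps|S|}\Bigl(\frac{2|t|}\eps\Bigr)^m\prod_j\e^{2\eps p_j}J_{p_j},
\]
where we used $q^m/m!\leq\eps^{-m}\e^{\eps q}$. Summing over the sizes and over $m$ proves the claim with $t_0=\eps/(4J)$.
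\end{proof}

\end{document}
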